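\documentclass[11pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\setpa}{\mathbb{P}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{Representing Partitions on Several Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A multiset $\Pi$ of partitions of a set $X$ of taxa gives rise to a multiset
$\Sigma_\Pi$ of splits of $X$, with one split $A|(X-A)$ for each part $A$.
Huber, Moulton, Semple and Wu showed that the splits of a single tree arise in
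this way precisely when a parity condition holds, and they proposed extending
this result to incompatible splits. We extend it to the splits of any two
trees, that is, to all split systems whose incompatibility graph is bipartite.
The characterization adds a family of cyclic inequalities to the parity
condition, and it yields partition systems of maximum and minimum size in
polynomial time. For one tree, it identifies all partition systems of these
two sizes. We also give a polynomial-time test when the incompatibility graph
has bounded treewidth. We then show that these results are best possible. The
problem is NP-complete for three trees, even for split systems that are both
weakly compatible and $2$-compatible. Moreover, unless
$\mathrm{FPT}=\mathrm{W}[1]$, a recursively enumerable class of
incompatibility graphs that is closed under induced subgraphs and disjoint
unions is tractable only if its members are all bipartite or it has bounded
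treewidth.
\end{abstract}

\maketitle

\section{Introduction}

A multi-state character, such as a column of a sequence alignment, partitions
a set $X$ of taxa according to their states. Many methods for building
phylogenetic trees and networks take bipartitions, or {\em splits}, as their
input. A multiset $\Pi$ of partitions is therefore often replaced by the
multiset $\Sigma_\Pi$ that has one split $A|(X-A)$ for each part $A$ of each
member of $\Pi$. To understand this replacement, Huber, Moulton, Semple and
Wu~\cite{HMSW} introduced, for a multiset $\Sigma$ of splits, the set
$$\setpa(\Sigma)=\{\Pi:\Sigma_\Pi=\Sigma\}.$$
Call $\Sigma$ {\em even} if every two elements of $X$ are separated by an even
number of its members. Their main theorem \cite[Theorem~4.2]{HMSW} shows that
if $\Sigma$ is compatible, that is, it comes from a tree, then
$\setpa(\Sigma)$ is non-empty exactly when $\Sigma$ is even. They also proved
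that non-emptiness is NP-complete to decide for arbitrary $\Sigma$, and they
suggested weakly compatible and $k$-compatible split systems as classes to
which their results might be extended.

A single incompatible pair is enough for the parity criterion to fail. For
example, let $X=\{1,2,3,4\}$ and
$$\Sigma_0=\{2|134,\ 12|34,\ 123|4,\ 23|14\}.$$
This multiset is even, and only $12|34$ and $23|14$ are incompatible. However,
a partition having $12$ or $34$ as a part requires either a second copy of
$12|34$ or one of the splits $3|124$ and $1|234$. Thus
$\setpa(\Sigma_0)=\emptyset$. If we add two copies of $1|234$, which changes
no parity, then we obtain $\Sigma_\Pi$ for $\Pi=\{1|2|34,\ 1|23|4\}$.

In this paper we determine how far the hypothesis of compatibility can be
relaxed. We measure incompatibility by the {\em incompatibility graph}
$I(\Sigma)$. Its vertices are the distinct splits in $\Sigma$, and its edges
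are the incompatible pairs. The theorem of~\cite{HMSW} is the case in which
this graph has no edges. More generally, $I(\Sigma)$ is $k$-colourable exactly
when $\Sigma$ is obtained by pooling the splits of $k$ trees.

Our results are arranged as follows. After some preliminaries, we show in
Section~\ref{display} that the partitions displayed by two trees correspond to
certain cuts in the graph obtained by gluing the trees together. In
Section~\ref{twotrees} we use this to characterize when $\setpa(\Sigma)$ is
non-empty for every $\Sigma$ such that $I(\Sigma)$ is bipartite
(Theorem~\ref{main}). The characterization can be tested in polynomial time.
In Section~\ref{sizes} we find members of $\setpa(\Sigma)$ of maximum and
minimum size in the same generality (Theorem~\ref{optimize}). For compatible
$\Sigma$, we characterize all members of these two sizes
(Theorem~\ref{extremal}), which settles two problems left open
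in~\cite{HMSW}.

In Section~\ref{treewidth} we give a polynomial-time test for the case in
which $I(\Sigma)$ has bounded treewidth (Theorem~\ref{tw}). In
Section~\ref{hard} we show that neither positive result can be taken further.
The problem is NP-complete for three trees, even if $\Sigma$ is also weakly
compatible and $2$-compatible (Theorem~\ref{npc}). So, unless
$\mathrm{NP}=\mathrm{coNP}$, neither of the classes suggested in~\cite{HMSW}
admits a good characterization. We end with a classification
(Theorem~\ref{dichotomy}). Assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, a
recursively enumerable class of incompatibility graphs that is closed under
induced subgraphs and disjoint unions is tractable if and only if all of its
members are bipartite or it has bounded treewidth.

We know of no earlier extension of \cite[Theorem~4.2]{HMSW} to incompatible
split systems. Hellmuth, Schaller and Stadler~\cite{HSS} study a different
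relation between partitions and trees, in which the parts are the components
left after deleting edges. Several of our tools come from elsewhere. For
phylogenetic trees, the glued graph is the display graph of Bryant and
Lagergren~\cite{BL}. The uncrossing of tight sets and the decomposition of the
level sets of a potential, used in Lemmas~\ref{uncross} and~\ref{closed},
belong to the theory of directed cuts and submodular flows; see Edmonds and
Giles~\cite{EG} and Frank~\cite{F81}. Lemma~\ref{narrow} is related in spirit
to the theorem of Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW} that
a graph has small treewidth if it has a circular drawing whose crossing graph
has small treewidth. Finally, the hardness half of the classification rests on
a theorem of Grohe, Schwentick and Segoufin~\cite{GSS}.

\section{Preliminaries}
\label{notation}

\noindent{\bf Partitions and splits.}
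Our terminology follows~\cite{HMSW}. The set $X$ is finite and has at least
two elements. Partitions of $X$ are understood to have at least two parts, and
a {\em split} has exactly two. A {\em partition system} is a multiset of
partitions, and a {\em split system} is a multiset of splits. Either may be
empty. Sizes are counted with multiplicity, and $\uplus$ is the union in which
multiplicities are added. We put
$$\Sigma_\pi=\biguplus_{A\in\pi}\{A|(X-A)\}
\qquad\text{and}\qquad
\Sigma_\Pi=\biguplus_{\pi\in\Pi}\Sigma_\pi .$$
In particular, a partition with two parts contributes two copies of one split.

\medskip
\noindent{\bf Compatibility and trees.}
Two splits are {\em incompatible} if each part of one meets each part of the
other. A split system is {\em $k$-compatible} if it has no $k+1$ pairwise
incompatible members, and {\em compatible} if it is $1$-compatible. It is
{\em weakly compatible}~\cite{BD} if it has no three members $A_i|B_i$,
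$i=1,2,3$, for which the sets
$$A_1\cap A_2\cap A_3,\quad A_1\cap B_2\cap B_3,\quad
B_1\cap A_2\cap B_3,\quad B_1\cap B_2\cap A_3$$
are all non-empty. Three such splits are pairwise incompatible, so every
$2$-compatible split system is weakly compatible.

A {\em weak $X$-tree} $\Tc=(T;\phi)$ consists of a tree $T$ and a map
$\phi:X\to V(T)$ whose image contains every leaf. The vertices in $\phi(X)$
are {\em labelled}. We allow $T$ to be a single vertex. Deleting an edge $e$
divides the labels into a split $\sigma_e$, and $\Sigma(\Tc)$ is the multiset
of these splits. By Buneman's theorem~\cite{B71}, in the form given in
\cite[Theorem~2.1]{HMSW}, a split system is compatible if and only if it
equals $\Sigma(\Tc)$ for a weak $X$-tree $\Tc$. This tree can be built in
polynomial time. It follows that $I(\Sigma)$ is $k$-colourable if and only if
$\Sigma=\Sigma(\Tc_1)\uplus\dots\uplus\Sigma(\Tc_k)$ for some weak $X$-trees
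$\Tc_1,\dots,\Tc_k$.

A set $B$ {\em cuts} a set $Z$ if $\emptyset\ne B\cap Z\ne Z$, and two sets
{\em overlap} if each cuts the other. If we represent each split by its part
that avoids a fixed element of $X$, then two splits are incompatible exactly
when their representatives overlap.

\medskip
\noindent{\bf Algorithms.}
The problem {\sc Partition System} asks whether $\setpa(\Sigma)\ne\emptyset$
for a given split system $\Sigma$. The input is a list of splits with
repetitions; multiplicities written in binary are discussed in
Section~\ref{discussion}. We refer to~\cite{S03} for Menger's theorem,
shortest paths and total unimodularity. The indicator function of a set $U$ is
denoted by $\one_U$.

\section{Displaying Partitions on Two Trees}
\label{display}

In this section and the next two, $\Tc_1=(T_1;\phi_1)$ and
$\Tc_2=(T_2;\phi_2)$ are weak $X$-trees and
$$\Sigma=\Sigma(\Tc_1)\uplus\Sigma(\Tc_2).$$
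Let $H=(V,E)$ be the connected graph obtained from the disjoint union of $T_1$
and $T_2$ by identifying $\phi_1(x)$ with $\phi_2(x)$ for every $x\in X$. We
keep all loops and parallel edges, so $E$ is in one-to-one correspondence with
$\Sigma$. Since the maps $\phi_i$ need not be injective, a vertex of $H$ may
arise from several vertices of each tree.

An {\em arc} is an edge of $T_1$ or $T_2$ together with one of its two
orientations. For $x\in X$, let $D_x$ be the orientation of $H$ in which $T_1$
is directed away from $\phi_1(x)$ and $T_2$ is directed towards $\phi_2(x)$.
We regard $D_x$ as a set of arcs. For an arc $a$, put
$$A(a)=\{x\in X: a\in D_x\}.$$
This is the set of labels on the tail side of $a$ if $a$ lies in $T_1$, and on
the head side if $a$ lies in $T_2$. So the two arcs on an edge $e$ correspond
to the two parts of $\sigma_e$.

For $U\subseteq V$, let $\delta(U)$ be the set of edges with exactly one end
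in $U$, and let $\din(U)$ be the set of arcs obtained by directing all of
these edges into $U$. For $v\in V$, put
$$b(v)=\sum_{w_1}\big(\deg_{T_1}(w_1)-2\big)-\sum_{w_2}\big(\deg_{T_2}(w_2)-2\big),$$
where $w_i$ ranges over the vertices of $T_i$ that give rise to $v$.

\begin{lemma}\label{rho}
For each $x\in X$, the orientation $D_x$ is strongly connected. For each
$U\subseteq V$, the number $\varrho(U)=|\din(U)\cap D_x|$ does not depend on
$x$, and
\begin{equation}\label{eq:rho}
2\varrho(U)=|\delta(U)|-\sum_{v\in U}b(v).
\end{equation}
\end{lemma}

\begin{proof}
For $y\in X$, the path from $\phi_1(x)$ to $\phi_1(y)$ in $T_1$, followed by
the path from $\phi_2(y)$ to $\phi_2(x)$ in $T_2$, is a closed directed walk
in $D_x$. All leaves are labelled, so every edge lies on such a walk. Hence
$D_x$ is strongly connected.

At a vertex $w$ of $T_1$, the out-degree minus the in-degree is $\deg(w)-2$,
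except that it is larger by $2$ at $\phi_1(x)$. At a vertex $w$ of $T_2$ it is
$2-\deg(w)$, except that it is smaller by $2$ at $\phi_2(x)$. The two
exceptions cancel in $H$. Thus the out-degree minus the in-degree of $v$ in
$D_x$ is $b(v)$. Summing over $v\in U$ gives~(\ref{eq:rho}).
\end{proof}

In particular, $\sum_{v\in V}b(v)=0$, and $\varrho(U)\ge1$ whenever
$\emptyset\ne U\ne V$. We call $U$ {\em tight} if $\varrho(U)=1$. In that case
each $x\in X$ lies in $A(a)$ for exactly one $a\in\din(U)$. Therefore
$$\pi(U)=\{A(a):a\in\din(U)\}$$
is a partition of $X$, and $\Sigma_{\pi(U)}$ consists of the splits $\sigma_e$
with $e\in\delta(U)$. A {\em tight decomposition} of $H$ is a list
$U_1,\dots,U_p$ of tight sets such that each edge belongs to exactly one of
the cuts $\delta(U_i)$.

\begin{lemma}\label{cuts}
The members of $\setpa(\Sigma)$ are precisely the partition systems
$\{\pi(U_1),\dots,\pi(U_p)\}$ for which $U_1,\dots,U_p$ is a tight
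decomposition of $H$.
\end{lemma}

\begin{proof}
By the preceding remarks, each such system lies in $\setpa(\Sigma)$.
Conversely, let $\Pi\in\setpa(\Sigma)$. We can match the parts of the members
of $\Pi$ bijectively with the edges of $H$, and orient each edge, so that
every part $A$ is matched with an arc $a$ satisfying $A(a)=A$. Let $F$ be the
set of arcs matched with the parts of one member of $\Pi$. Then
$|F\cap D_x|=1$ for all $x\in X$. It suffices to show that $F=\din(U)$ for a
tight set $U$.

Fix $x\in X$. Let $g$ be the function on the disjoint union of $T_1$ and $T_2$
that vanishes at $\phi_1(x)$ and $\phi_2(x)$, increases by $1$ along each arc
in $F$, and is constant across every other edge. For $y\in X$, the walk in the
proof of Lemma~\ref{rho} uses precisely the arcs in $D_x-D_y$, and the
reverses of these arcs form $D_y-D_x$. Adding the increments of $g$ along its
two paths gives
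$$g(\phi_1(y))-g(\phi_2(y))=|F\cap D_x|-|F\cap D_y|=0.$$
Hence $g$ is a well-defined function on $V$. Now $F$ is the disjoint union of
the sets $\din(W_t)$, where $W_t=\{v:g(v)\ge t\}$ and $t$ ranges over the
integers with $\min g<t\le\max g$. Therefore
$1=|F\cap D_x|=\sum_t\varrho(W_t)$. Every term is positive, so there is just
one set $W_t$, and it is tight.
\end{proof}

Say that two subsets of $V$ {\em touch} if they intersect or are joined by an
edge.

\begin{lemma}\label{uncross}
Let $U$ and $U'$ be tight sets.
\begin{itemize}
\item[{\rm (i)}] If $U$ and $U'$ touch and $U\cup U'\ne V$, then $U\cup U'$ is
tight.
\item[{\rm (ii)}] If $V-U$ and $V-U'$ touch and $U\cap U'\ne\emptyset$, then
$U\cap U'$ is tight.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be the number of edges between $U-U'$ and $U'-U$. Counting the arcs of
any $D_x$ gives
$$2=\varrho(U)+\varrho(U')=\varrho(U\cap U')+\varrho(U\cup U')+c.$$
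In (i), both $\varrho(U\cup U')$ and $\varrho(U\cap U')+c$ are positive. In
(ii), both $\varrho(U\cap U')$ and $\varrho(U\cup U')+c$ are positive. The
lemma follows.
\end{proof}

For $u,v\in V$, we say that $u$ {\em dominates} $v$, and write $u\succeq v$,
if every tight set that contains $v$ also contains $u$. By Menger's theorem,
for distinct $u$ and $v$ and any $x\in X$,
\begin{quote}
$u\succeq v$ if and only if $D_x$ has two arc-disjoint directed paths from $u$
to $v$.
\end{quote}
A maximum flow computation therefore either shows that $u\succeq v$ or finds a
tight set that contains $v$ and avoids $u$. A set $W\subseteq V$ is
{\em closed} if $u\succeq v$ and $v\in W$ imply $u\in W$. Tight sets are
closed. The next lemma shows that the cut of any closed set can be assembled
from tight ones.

\begin{lemma}\label{closed}
If $W$ is closed, then $\din(W)$ is a disjoint union of sets $\din(U)$ with
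$U$ tight. These sets can be found in polynomial time.
\end{lemma}

\begin{proof}
Call two vertices of $W$ {\em linked} if they are adjacent in $H$ or one of
them dominates the other. Consider the components $K$ of the resulting graph
on $W$. Each of them is closed. No edge of $H$ joins two of them, so $\din(W)$
is the disjoint union of the sets $\din(K)$. It is thus enough to treat one
component $K$.

Let $u\in V-K$. As $K$ is closed, for each $v\in K$ there is a tight set $U_v$
that contains $v$ and avoids $u$. If $v$ and $v'$ are linked, then $U_v$ and
$U_{v'}$ touch. Order $K$ so that each vertex after the first is linked to an
earlier one. Repeated use of Lemma~\ref{uncross}(i) then shows that
$\bigcup_{v\in K}U_v$ is tight. This set contains $K$ and avoids $u$.

Doing this for every $u\in V-K$, we obtain a family of tight sets whose
complements have union $V-K$. As long as two members have touching
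complements, replace them by their intersection. This contains $K$, and so it
is tight by Lemma~\ref{uncross}(ii). When the process stops, the complements
are pairwise disjoint, no edge joins two of them, and their union is still
$V-K$. Hence $\din(K)$ is the disjoint union of the sets $\din(U)$ with $U$ in
the final family. Every step takes polynomial time.
\end{proof}

\section{A Characterization for Two Trees}
\label{twotrees}

We first observe that $\Sigma$ is even if and only if $H$ is bipartite.
Indeed, take any $x\in X$, and $2$-colour the two trees so that $\phi_1(x)$
and $\phi_2(x)$ have the same colour. Then $\phi_1(y)$ and $\phi_2(y)$ have
the same colour exactly when an even number of members of $\Sigma$ separate
$x$ from $y$.

Write $d_H$ for the distance in the undirected graph $H$. A {\em height
function} on $H$ is a map $h:V\to\mathbb Z$ such that
\begin{itemize}
\item[(H1)] $|h(u)-h(v)|=1$ whenever an edge joins $u$ and $v$, and
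\item[(H2)] $h(u)\ge h(v)$ whenever $u\succeq v$.
\end{itemize}

\begin{theorem}\label{main}
Let $\Sigma=\Sigma(\Tc_1)\uplus\Sigma(\Tc_2)$, where $\Tc_1$ and $\Tc_2$ are
arbitrary weak $X$-trees. The following conditions are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\setpa(\Sigma)$ is non-empty.
\item[{\rm (ii)}] $H$ has a height function.
\item[{\rm (iii)}] $\Sigma$ is even and, for all $k\ge1$ and all pairs
$u_1\succeq v_1,\ \dots,\ u_k\succeq v_k$ of vertices of $H$, we have
\begin{equation}\label{eq:cyclic}
\sum_{i=1}^k d_H(v_i,u_{i+1})\ \ge\
\big|\{i: d_H(u_i,v_i)\text{ is odd}\}\big|,
\end{equation}
where $u_{k+1}=u_1$.
\end{itemize}
Moreover, up to additive constants, the height functions are precisely the
sums $\one_{U_1}+\dots+\one_{U_p}$ for which $U_1,\dots,U_p$ is a tight
decomposition. In polynomial time, one can find either a member of
$\setpa(\Sigma)$ or a violation of~{\rm (iii)}.
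\end{theorem}

\begin{proof}
Let $U_1,\dots,U_p$ be a tight decomposition. The function $\sum_i\one_{U_i}$
satisfies (H1) because each edge lies in exactly one cut $\delta(U_i)$. It
satisfies (H2) because tight sets are closed. By Lemma~\ref{cuts}, (i)
implies~(ii).

Conversely, let $h$ be a height function and, for each integer $t$, put
$W_t=\{v:h(v)\ge t\}$. By (H1), each edge lies in exactly one cut
$\delta(W_t)$. By (H2), each $W_t$ is closed. Applying Lemma~\ref{closed} to
the non-empty proper sets $W_t$ gives a tight decomposition $U_1,\dots,U_p$.
The functions $h$ and $\sum_i\one_{U_i}$ increase by $1$ along the same arcs,
so they differ by a constant. This proves that (ii) implies (i), and it also
proves the description of the height functions.

Next suppose that (ii) holds. By (H1), the graph $H$ is bipartite and
$h(u)-h(v)\equiv d_H(u,v)\pmod 2$ for all $u$ and $v$. Thus $\Sigma$ is even.
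If $u_i\succeq v_i$, then $h(u_i)-h(v_i)$ is non-negative, and it is at least
$1$ when $d_H(u_i,v_i)$ is odd. So the right-hand side of~(\ref{eq:cyclic}) is
at most
$$\sum_{i=1}^k\big(h(u_i)-h(v_i)\big)=\sum_{i=1}^k\big(h(u_{i+1})-h(v_i)\big)
\le\sum_{i=1}^k d_H(v_i,u_{i+1}).$$
This proves (iii).

Now suppose that (iii) holds. Define a digraph $H^+$ on $V$ with arc lengths
as follows. Each edge of $H$ gives an arc of length $1$ in each direction.
Each pair $u\succeq v$ gives an arc from $u$ to $v$, whose length is $-1$ if
$d_H(u,v)$ is odd and $0$ otherwise. Consider a directed cycle whose arcs of
the second kind are, in order, $(u_1,v_1),\dots,(u_k,v_k)$. If $k=0$, its
length is positive. Otherwise its length is at least the left-hand side
of~(\ref{eq:cyclic}) minus the right-hand side. Hence $H^+$ has no negative
cycle.

Fix $r\in V$, and let $h(v)$ be the minimum length of a directed walk from $r$
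to $v$ in $H^+$. Then
\begin{equation}\label{eq:potential}
h(v)-h(u)\le w\quad\text{for each arc of $H^+$ from $u$ to $v$ of length $w$.}
\end{equation}
This gives (H2), and it shows that $h$ changes by at most $1$ across an edge.
As $H$ is bipartite, each directed walk from $r$ to $v$ in $H^+$ has length
congruent to $d_H(r,v)$ modulo $2$. So $h$ changes parity across each edge,
and (H1) holds. Thus (iii) implies (ii).

Finally, suppose that $\Sigma$ is even. We can build $H^+$ by maximum flow
computations. The Bellman--Ford algorithm then finds either a negative cycle,
which gives a violation of~(\ref{eq:cyclic}), or a height function. In the
latter case, Lemma~\ref{closed} produces a member of $\setpa(\Sigma)$.
\end{proof}

To illustrate the theorem, consider the system $\Sigma_0$ from the
introduction. Let $\Tc_1$ be the path whose vertices are labelled $2,1,3,4$ in
this order, and let $\Tc_2$ be a single edge with split $23|14$. Then $H$
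consists of two vertices $u$ and $v$ joined by four edges, and $D_x$ directs
two of them each way. Hence $u\succeq v$ and $v\succeq u$. For these two
pairs, (\ref{eq:cyclic}) would say that $0\ge2$.

In some cases the inequalities hold automatically. The first case below is the
parity criterion of~\cite{HMSW}. The second extends that criterion to any two
phylogenetic trees with positive integer edge weights.

\begin{corollary}\label{parity}
Suppose that $T_2$ is a single vertex, or that $\phi_i$ maps $X$ bijectively
onto the leaves of $T_i$ for both $i=1$ and $i=2$. Then $\setpa(\Sigma)$ is
non-empty if and only if $\Sigma$ is even.
\end{corollary}

\begin{proof}
Suppose that $\Sigma$ is even, and fix $x\in X$. In $D_x$, unlabelled vertices
of $T_1$ have in-degree one, and unlabelled vertices of $T_2$ have out-degree
one. In the first case $H$ has only one other vertex, and in the second case
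all other vertices have degree two. So we can choose a colour class $V_0$ of
$H$ that contains every vertex whose in-degree and out-degree both exceed one.

Put $h=0$ on $V_0$. For $v\notin V_0$, put $h(v)=1$ if $v$ has in-degree one,
and $h(v)=-1$ otherwise. If $u\succeq v$ and $u\ne v$, then $u$ has out-degree
at least two and $v$ has in-degree at least two, so $h(u)\ge0\ge h(v)$. Thus
$h$ is a height function. Both directions now follow from Theorem~\ref{main}.
\end{proof}

\section{Partition Systems of Extreme Size}
\label{sizes}

Let $\Pi\in\setpa(\Sigma)$ come from the tight decomposition $U_1,\dots,U_p$,
and let $h$ differ from $\sum_i\one_{U_i}$ by a constant. Summing
(\ref{eq:rho}) over the sets $U_i$, and using $\sum_vb(v)=0$, we obtain
\begin{equation}\label{eq:size}
2|\Pi|=|\Sigma|-\sum_{v\in V}b(v)h(v).
\end{equation}

\begin{theorem}\label{optimize}
Given a split system $\Sigma$ such that $I(\Sigma)$ is bipartite and
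$\setpa(\Sigma)\ne\emptyset$, one can find members of $\setpa(\Sigma)$ of
maximum size and of minimum size in polynomial time.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, Lemma~\ref{closed} and~(\ref{eq:size}), it suffices to
optimize a linear function over the height functions that vanish at a fixed
vertex $r$. Let $\chi(v)\in\{0,1\}$ be the parity of $d_H(r,v)$. These height
functions are exactly the functions $h=2g+\chi$ that
satisfy~(\ref{eq:potential}), where $g$ is integral and $g(r)=0$. In terms of
$g$, the constraints are
$$g(v)-g(u)\le\tfrac12\big(w+\chi(u)-\chi(v)\big).$$
The right-hand sides are integers and the constraint matrix is totally
unimodular. So the constraints define an integral polytope, and linear
programming finds an optimal vertex of it.
\end{proof}

For a single tree, \cite{HMSW} constructs one system of each extreme size, and
characterizes those of minimum size when the tree is equidistant. We can now
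characterize both kinds for every tree.

Let $\Tc=(T;\phi)$ be a weak $X$-tree, and let $V_3$ be its set of unlabelled
vertices of degree at least three. For $v\in V_3$, let $\pi(v)$ be the
partition of $X$ given by the components of $T-v$. Let $n_\Pi(v)$ be the
number of members of $\Pi$ that refine $\pi(v)$, where we count $\pi(v)$ as a
refinement of itself. For any vertex $v$, let $\lambda(v)$ be the distance
from $v$ to a nearest labelled vertex, and let $\chi(v)\in\{0,1\}$ be the
parity of $\lambda(v)$.

\begin{theorem}\label{extremal}
Let $\Sigma=\Sigma(\Tc)$ and $\Pi\in\setpa(\Sigma)$. Then
$\chi(v)\le n_\Pi(v)\le\lambda(v)$ for all $v\in V_3$, and
$$2|\Pi|=|\Sigma|-\sum_{v\in V_3}(\deg(v)-2)\,n_\Pi(v).$$
Moreover,
\begin{itemize}
\item[{\rm (i)}] $\Pi$ has maximum size in $\setpa(\Sigma)$ if and only if
$n_\Pi(v)=\chi(v)$ for all $v\in V_3$, and
\item[{\rm (ii)}] $\Pi$ has minimum size in $\setpa(\Sigma)$ if and only if
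$n_\Pi(v)=\lambda(v)$ for all $v\in V_3$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\Tc_1=\Tc$, and let $T_2$ be a single vertex. Then $H$ is obtained from
$T$ by identifying all labelled vertices to one vertex $r$. In $D_x$, each
$v\in V_3$ has two arc-disjoint paths to $r$. Every vertex other than $r$ has
in-degree one, and every vertex outside $V_3\cup\{r\}$ has out-degree one.
Hence the only dominations between distinct vertices are $v\succeq r$ for
$v\in V_3$.

Thus the height functions with $h(r)=0$ are the functions on $V(T)$ that
vanish at the labelled vertices, change by exactly $1$ across each edge, and
are non-negative on $V_3$. Each of them satisfies $\chi\le h\le\lambda$ on
$V_3$. Since $\Sigma$ is even, all labelled vertices lie in one colour class
of $T$, and so $\chi$ and $\lambda$ are themselves height functions.

We claim that, for a tight set $U$ and $v\in V_3$, the partition $\pi(U)$
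refines $\pi(v)$ if and only if $v\in U$ and $r\notin U$. Suppose first that
$v\in U$ and $r\notin U$. For each $x\in X$, the path in $T$ from $\phi(x)$ to
$v$ has an arc $a\in\din(U)$. The part $A(a)$ contains $x$ and lies within a
part of $\pi(v)$, as required. Conversely, suppose that $\pi(U)$ refines
$\pi(v)$. If an arc $a$ points away from $v$, then $A(a)$ contains at least
two parts of $\pi(v)$. So all arcs in $\din(U)$ point towards $v$. Choose
$a\in\din(U)$ and $x\in A(a)$. Along the path from $\phi(x)$ to $v$, the
function $\one_U$ never decreases, and it increases at $a$. Hence $r\notin U$
and $v\in U$, which proves the claim.

Let $\Pi$ come from the tight decomposition $U_1,\dots,U_p$, and put
$h=\sum_i(\one_{U_i}-\one_{U_i}(r))$. For $v\in V_3$ we have $v\succeq r$, so
the claim gives $h(v)=n_\Pi(v)$. This proves the bounds on $n_\Pi(v)$, and the
size formula follows from~(\ref{eq:size}). The coefficients $\deg(v)-2$ are
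positive and, by Theorem~\ref{main}, both $\chi$ and $\lambda$ come from
members of $\setpa(\Sigma)$. Parts (i) and (ii) follow.
\end{proof}

The singletons $\{v\}$ with $\chi(v)=1$ form a tight decomposition with height
function $\chi$. It gives the unique strongly compatible partition system
found in \cite[Theorem~4.2]{HMSW}.

\section{Incompatibility Graphs of Bounded Treewidth}
\label{treewidth}

We now allow odd cycles in $I(\Sigma)$, but bound its treewidth. Recall that a
graph has treewidth at most $k$ if it is a spanning subgraph of a chordal
graph with no clique of size $k+2$. For fixed $k$, such a chordal graph can be
found in polynomial time~\cite{Bod}. A vertex is {\em simplicial} if its
neighbours form a clique. By a theorem of Dirac~\cite{Dir}, a chordal graph is
either complete or has two non-adjacent simplicial vertices.

Throughout this section $k$ is fixed, and $\Sigma$ is a non-empty split system
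such that $I(\Sigma)$ has treewidth at most $k$. Fix $x_0\in X$, and let $\Ac$
be the set of those parts of members of $\Sigma$ that avoid $x_0$. A non-empty
family $F\subseteq\Ac$ is {\em narrow} if $|F|=1$, or if at most $k+1$ members
of $\Ac-F$ cut the set $\bigcup F$. A {\em narrow tree} for $F$ is a rooted
binary tree with leaf set $F$ in which the leaves below each vertex form a
narrow family.

\begin{lemma}\label{narrow}
A narrow tree for $\Ac$ exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
We process the members of $\Ac$ one at a time, and write $\Rc$ for the family
of unprocessed members. We maintain a division of $X$ into disjoint
{\em blocks} such that each processed set lies within a block. For each block
$P$, we keep a narrow tree for the family $F_P$ of processed sets contained in
$P$, unless $F_P$ is empty. We also maintain a chordal graph $G$ on $\Rc$,
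with no clique of size $k+2$, such that
\begin{itemize}
\item[$(*)$] two members of $\Rc$ are adjacent in $G$ whenever they overlap or
cut a common block.
\end{itemize}
Initially the blocks are singletons, and $G$ is a chordal supergraph of
$I(\Sigma)$.

Suppose that $\Rc\ne\emptyset$. Let $A$ be a simplicial vertex of $G$, and let
$N$ be its set of neighbours, so that $|N|\le k$. Put
$$C=\{B\in\Rc-N:B\subsetneq A\}\qquad\text{and}\qquad C'=\Rc-(N\cup C).$$
By $(*)$, each member of $C'$ either contains $A$ or is disjoint from $A$.

We first arrange that $C=\emptyset$. Suppose that $B\in C$, and let
$B'\in C'$. Then $B$ and $B'$ do not overlap. If $B$ cuts a block $P$, then
$A$ meets $P$ and, by $(*)$, does not cut it. So $P\subseteq A$, and $B'$ does
not cut $P$. We may therefore delete all edges between $C$ and $C'$ without
violating $(*)$. The new graph is chordal, as it consists of the chordal
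graphs $G[C\cup N]$ and $G[C'\cup N]$ glued along the clique $N$. By Dirac's
theorem, $G[C\cup N]$ has a simplicial vertex in $C$. This vertex is
simplicial in the new graph, and it is a proper subset of $A$. Take it in
place of $A$ and repeat. After at most $|X|$ rounds we have $C=\emptyset$.

Let $P_1,\dots,P_s$ be the blocks that meet $A$, and let $Y$ be their union.
We claim that no $B\in\Rc-(N\cup\{A\})$ cuts $Y$. Such a set $B$ contains $A$
or is disjoint from $A$. So it does not cut a block $P_j\subseteq A$. Any
other block $P_j$ is cut by $A$ and hence, by $(*)$, is not cut by $B$. Since
every $P_j$ meets $A$, the set $B$ either contains all of these blocks or is
disjoint from all of them. This proves the claim.

Now consider the families
$$F_{P_1}\cup\dots\cup F_{P_j}\quad(1\le j\le s)
\qquad\text{and}\qquad F_{P_1}\cup\dots\cup F_{P_s}\cup\{A\}.$$
If $F$ is one of them, then $\bigcup F$ lies in $Y$ and is disjoint from every
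processed set outside $F$. By the claim, the members of $\Ac-F$ that cut
$\bigcup F$ all lie in $N\cup\{A\}$. So $F$ is narrow or empty. Joining the
trees for $F_{P_1},\dots,F_{P_s}$ one at a time, and then adding the leaf $A$,
therefore gives a narrow tree. Declare $A$ processed, delete it from $G$, and
merge $P_1,\dots,P_s$ into the single block $Y$. Property $(*)$ persists by
the claim, because $N$ is a clique.

When $\Rc=\emptyset$, every non-empty union of families $F_P$ is narrow. We
finish by joining the remaining trees in any order.
\end{proof}

\begin{theorem}\label{tw}
For each fixed $k$, {\sc Partition System} can be solved in polynomial time
for split systems whose incompatibility graph has treewidth at most $k$.
\end{theorem}

\begin{proof}
Put $n=|\Sigma|$. A {\em packing} of $F\subseteq\Ac$ selects one part from
each copy in $\Sigma$ of each split $A|(X-A)$ with $A\in F$, and distributes
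the selected parts among $n$ boxes so that parts in the same box are disjoint.
The {\em content} of a box is the union of its parts. The {\em profile} of the
packing is the multiset of the $n$ contents. Call a packing of $\Ac$
{\em complete} if each content is $\emptyset$ or $X$. Then
$\setpa(\Sigma)\ne\emptyset$ if and only if a complete packing exists.

For each narrow family $F$, we define a small family $\Qc_F$ that includes all
contents that can occur when a complete packing is restricted to $F$. If
$F=\{A\}$, let $\Qc_F=\{\emptyset,A,X-A,X\}$. Otherwise, put $Z=\bigcup F$,
and let $B_1,\dots,B_j$ be the members of $\Ac-F$ that cut $Z$, so that
$j\le k+1$. Let $\Qc_F$ consist of the sets $Q\subseteq X$ such that
\begin{itemize}
\item[(a)] $Q-Z$ is $\emptyset$ or $X-Z$, and
\item[(b)] $Z-Q$ is either $Z$, or the intersection of $Z$ with a possibly
empty union of sets of the form $B_i$ or $X-B_i$.
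\end{itemize}
A content $Q$ of the restricted packing satisfies (a) because every member of
$F$ lies in $Z$. It satisfies (b) because either $Q=\emptyset$, or $X-Q$ is a
union of parts of splits represented in $\Ac-F$. In all cases
$|\Qc_F|\le q$, where $q=4^{k+2}$.

Working upwards in a narrow tree for $\Ac$, we compute a table of profiles for
the family $F$ below each vertex. At a leaf, the table contains the profiles
of all packings of $F$. There are at most $(n+1)^4$ of these, and they can be
listed directly. Suppose that the children of a vertex have families $F_1$ and
$F_2$, and that $F=F_1\cup F_2$. Enumerate all multisets of $n$ pairs
$(Q_1,Q_2)\in\Qc_{F_1}\times\Qc_{F_2}$ such that $Q_1\cap Q_2=\emptyset$ and
$Q_1\cup Q_2\in\Qc_F$. There are at most $(n+1)^{q^2}$ such multisets.
Whenever the first and second coordinates form profiles in the tables for
$F_1$ and $F_2$, respectively, enter the multiset of the unions $Q_1\cup Q_2$
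in the table for $F$.

By induction, every entry in the table for $F$ is the profile of a packing of
$F$, since packings of $F_1$ and $F_2$ can be merged box by box after
reordering the boxes. Also by induction, the table contains the profile of the
restriction to $F$ of every complete packing. Thus a complete packing exists
exactly when the table for $\Ac$ has a profile that uses only $\emptyset$
and~$X$.
\end{proof}

\section{The Complexity of the Decision Problem}
\label{hard}

We now show that copies of any one odd cycle suffice to encode arbitrary
constraints on the rest of the incompatibility graph. We reduce from the
following problem.

\medskip
\noindent{\sc Binary CSP}\\
\noindent{\bf Instance:} A simple graph $G$, a finite non-empty set $\Delta$,
and a relation $R_{uv}\subseteq\Delta^2$ for each edge $uv$, whose ends are
given in a fixed order.\\
\noindent{\bf Question:} Is there a map $\alpha:V(G)\to\Delta$ such that
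$(\alpha(u),\alpha(v))\in R_{uv}$ for every edge $uv$?
\medskip

A {\em gadget} is a pair $\Gamma=(Y,\Cc)$, where $Y$ is a non-empty finite set
and $\Cc$ is a multiset of non-empty proper subsets of $Y$. Put
$Y^*=Y\cup\{*\}$, where $*$ is a new element. Let $\Sigma(\Gamma)$ be the
split system on $Y^*$ formed by the splits $C|(Y^*-C)$ with $C\in\Cc$. The
{\em graph} of $\Gamma$ is $I(\Sigma(\Gamma))$, that is, the overlap graph of
the distinct members of $\Cc$.

The {\em spectrum} $\spec(\Gamma)$ is the set of integers $t\ge0$ for which
there is a partition system on $Y^*$ whose parts, counted with multiplicity,
are $t$ copies of $\{*\}$ together with one of $C$ and $Y^*-C$ for each copy
of each $C\in\Cc$. We call such a system a {\em witness} for $t$. In
particular, $0\in\spec(\Gamma)$ if and only if
$\setpa(\Sigma(\Gamma))\ne\emptyset$.

Gadgets can be substituted into one another. Let $(P,\Bc)$ be a gadget, called
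the {\em frame}, and let $\Gamma_p=(Y_p,\Cc_p)$, $p\in P$, be gadgets on
disjoint sets. Their {\em composition} is the gadget $\Gamma=(Y,\Cc)$ given by
$$Y=\bigcup_{p\in P}Y_p\qquad\text{and}\qquad
\Cc=\biguplus_{p\in P}\Cc_p\ \uplus\
\biguplus_{B\in\Bc}\Big\{\bigcup_{p\in B}Y_p\Big\}.$$
Its graph is the disjoint union of the graphs of the frame and of the gadgets
$\Gamma_p$.

\begin{lemma}\label{compose}
For the composition $\Gamma$, we have $t\in\spec(\Gamma)$ if and only if there
are numbers $t_p\in\spec(\Gamma_p)$ and a partition system on $P^*$ whose
parts, counted with multiplicity, are $t$ copies of $\{*\}$, $t_p$ copies of
$\{p\}$ for each $p\in P$, and one of $B$ and $P^*-B$ for each copy of each
$B\in\Bc$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a witness for $t$. Call a part {\em $p$-inner} if it has the form
$C$ or $Y^*-C$ with $C\in\Cc_p$. These are exactly the parts that cut $Y_p$.
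Call a member of $\Pi$ {\em $p$-local} if it has a part $Y^*-C$ with
$C\in\Cc_p$, and {\em global} if it is not $p$-local for any $p$. The
remaining parts of a $p$-local partition lie in $C$, so all of its parts are
$p$-inner. In a global partition, the $p$-inner parts are subsets of $Y_p$. If
there is at least one, then together they cover $Y_p$, since no other part
cuts $Y_p$.

Let $t_p$ be the number of global partitions with a $p$-inner part. In each of
them, replace all parts that are not $p$-inner by the single part $\{*\}$. In
each $p$-local partition, replace $Y^*-C$ by $Y_p^*-C$. Together these
partitions form a witness for $t_p\in\spec(\Gamma_p)$. To obtain the required
system on $P^*$, take the global partitions. In each of them, replace the
$p$-inner parts, if there are any, by the single part $\{p\}$, and contract
each $Y_p$ to $p$ in all other parts.

Conversely, suppose that we are given such a system on $P^*$ and a witness for
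each $t_p$. Exactly $t_p$ partitions in this witness have the part $\{*\}$,
and their other parts divide $Y_p$ into members of $\Cc_p$. Substitute these
$t_p$ divisions for the $t_p$ designated copies of $\{p\}$, and replace $p$ by
$Y_p$ in all other parts of the system on $P^*$. Then add the remaining
partitions of the witness for each $t_p$, with $*$ replaced by $Y^*-Y_p$. The
result is a witness for $t$.
\end{proof}

For a set $B$ in the frame, let $m_B$ be its multiplicity in $\Bc$. We
consider the equations
\begin{equation}\label{eq:linear}
t_p=t+\sum_{B\ni p}y_B\qquad(p\in P),
\end{equation}
where the sum is over the distinct members of $\Bc$ that contain $p$.

\begin{lemma}\label{linear}
Let $\Gamma$ be a composition as above, and let $t\ge0$ be an integer.
\begin{itemize}
\item[{\rm (i)}] If $t\in\spec(\Gamma)$, then {\rm (\ref{eq:linear})} has a
solution with $t_p\in\spec(\Gamma_p)$ and $y_B\in\mathbb Z$.
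\item[{\rm (ii)}] If {\rm (\ref{eq:linear})} has such a solution with
$0\le y_B\le m_B$ and $y_B\equiv m_B\pmod2$ for all $B$, then
$t\in\spec(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take the system on $P^*$ given by Lemma~\ref{compose}. Let $y_B$ be
the number of copies of $B$ for which $P^*-B$ is chosen, minus the number for
which $B$ is chosen. Equally many parts contain $p$ and $*$, and this
is~(\ref{eq:linear}).

For (ii), take $t$ copies of the partition of $P^*$ into singletons. For each
distinct $B$, add $y_B$ copies of $\{P^*-B\}\cup\{\{p\}:p\in B\}$ and
$(m_B-y_B)/2$ copies of $B|(P^*-B)$. Now apply Lemma~\ref{compose}.
\end{proof}

Let $G$ be a graph with at least two vertices, and let $m\ge1$. The frame
$\Phi(G,m)$ has ground set $V(G)\cup E(G)$. For each vertex $v$, it has $m$
copies of the set consisting of $v$ and the edges incident with $v$. The graph
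of this frame is $G$, and (\ref{eq:linear}) takes the form
\begin{equation}\label{eq:graph}
t_v=t+y_v\quad(v\in V(G)),\qquad t_{uv}=t+y_u+y_v\quad(uv\in E(G)).
\end{equation}

Fix an odd integer $\ell\ge3$. An {\em $\ell$-gadget} is a gadget such that
each component of its graph is $K_1$, $K_2$ or the cycle $C_\ell$. We write
$\langle a,c\rangle$ for the set of even integers $t$ with $a\le t\le c$.

\begin{lemma}\label{spectra}
Let $L\ge4$ be a power of two, and let $S\subseteq\langle L,2L-2\rangle$. An
$\ell$-gadget with spectrum $S$ can be constructed in time polynomial in $L$.
\end{lemma}

\begin{proof}
We combine four constructions.

\smallskip
\noindent{\em Intervals.} Let $Y=\{a,c\}$, and let $\Cc$ contain $m\ge0$
copies of each of $\{a\}$ and $\{c\}$. A witness for $t$ consists of $t$
copies of the partition of $Y^*$ into singletons, and $(m-t)/2$ copies of each
of $\{a\}|\{c,*\}$ and $\{c\}|\{a,*\}$. So the spectrum is
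$\{t:0\le t\le m,\ t\equiv m \pmod 2\}$. This gives the spectra $\{0\}$ and
$\{1\}$, and $\langle0,m\rangle$ for even $m$.

\smallskip
\noindent{\em Intersections.} By Lemma~\ref{linear}, a composition whose frame
has $\Bc=\emptyset$ has spectrum $\bigcap_p\spec(\Gamma_p)$.

\smallskip
\noindent{\em Sums.} For $i=1,2$, let $\Gamma_i$ have a non-empty spectrum
$S_i$ whose elements all have the same parity, and put $m_i=\max S_i$. Let
$\Gamma_0$ have spectrum $\{0\}$. Use the frame on $P=\{0,1,2\}$ with $m_1$
copies of $\{0,2\}$ and $m_2$ copies of $\{0,1\}$. Its graph has at most two
vertices. The equations~(\ref{eq:linear}) give $t=t_1+t_2-t_0=t_1+t_2$.
Conversely, given $t_i\in S_i$, take $t_1$ copies of $\{*\}|\{1\}|\{0,2\}$ and
$t_2$ copies of $\{*\}|\{2\}|\{0,1\}$. An even number of copies of each set of
the frame remain, and we use them up in partitions with two parts. By
Lemma~\ref{compose}, the composition has spectrum $S_1+S_2$. In particular,
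repeated addition of $\{1\}$ gives the spectrum $\{c\}$, for any $c\ge1$,
using $O(c^2)$ points and sets.

\smallskip
\noindent{\em Doubling.} Suppose that we have an $\ell$-gadget with spectrum
$\{0,d\}$, where $d\ge2$ is even. Use the frame $\Phi(C_\ell,d)$. At each edge
substitute a gadget with spectrum $\{2d\}$. At one vertex $z$ substitute a
gadget with spectrum $\{0,d\}+\{d\}=\{d,2d\}$. At every other vertex
substitute a gadget with spectrum $\langle0,2d\rangle$. By~(\ref{eq:graph}),
$y_u+y_v=2d-t$ for each edge $uv$. Since $\ell$ is odd, $y_v=d-t/2$ for all
$v$. Thus $t_z=d+t/2$, and so $t\in\{0,2d\}$. Both values occur, by
Lemma~\ref{linear}(ii) with all $y_v=d$ and with all $y_v=0$, respectively. So
the composition has spectrum $\{0,2d\}$. It uses one copy of the given gadget
and $O(\ell d^2)$ further points and sets.

\smallskip
Starting from $\{0,2\}$ and doubling repeatedly, we obtain the spectrum
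$\{0,L\}$. For each $s\in\langle L,2L-2\rangle$, we can then obtain
$$\{0,L\}+\langle0,L-4\rangle+\{s-L+2\}=\langle s-L+2,\ s+L-2\rangle-\{s\}.$$
This set contains every element of $\langle L,2L-2\rangle$ other than $s$.
Intersect $\langle L,2L-2\rangle=\{L\}+\langle0,L-2\rangle$ with these sets
for all $s\notin S$. The result is an $\ell$-gadget of polynomial size with
spectrum $S$.
\end{proof}

\begin{proposition}\label{reduction}
Fix an odd integer $\ell\ge3$. Given an instance of {\sc Binary CSP} on a
graph $G$ with at least two vertices, one can construct in polynomial time a
split system $\Sigma$ such that
\begin{itemize}
\item[{\rm (i)}] $\setpa(\Sigma)\ne\emptyset$ if and only if the instance has
a solution, and
\item[{\rm (ii)}] $I(\Sigma)$ is the disjoint union of $G$ and copies of
$K_1$, $K_2$ and $C_\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
We encode the values by a Sidon set, in the usual way. Put
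$M=|V(G)|\,|\Delta|$, and $s_i=2Mi^2+i$ for $1\le i\le M$. Reducing modulo
$2M$ shows that $s_i+s_j$ determines $i+j$. It therefore also determines
$i^2+j^2$, and hence $\{i,j\}$. Let $L$ be the least power of two greater than
$2s_M$. Number the pairs $(v,a)\in V(G)\times\Delta$ from $1$ to $M$, and put
$f(v,a)=L+2s_i$ if $(v,a)$ is the $i$th pair. Define
\begin{align*}
S_v&=\{f(v,a):a\in\Delta\}\subseteq\langle L,2L-2\rangle,\\
S_{uv}&=\{f(u,a)+f(v,c):(a,c)\in R_{uv}\}\subseteq\langle2L,4L-2\rangle.
\end{align*}
Then $f(u,a)+f(v,c)\in S_{uv}$ if and only if $(a,c)\in R_{uv}$.

By Lemma~\ref{spectra}, applied with $L$ and with $2L$, we can construct
$\ell$-gadgets with these spectra. Substitute them at the vertices and edges
in the frame $\Phi(G,2L)$. Let $\Gamma$ be the composition, and put
$\Sigma=\Sigma(\Gamma)$. Then (ii) holds. Since $L=O(M^3)$, the construction
takes polynomial time.

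Every element of $S_v$ is even and lies between $0$ and $2L$. So, by
Lemma~\ref{linear} and~(\ref{eq:graph}), we have $0\in\spec(\Gamma)$ if and
only if there are numbers $y_v\in S_v$ with $y_u+y_v\in S_{uv}$ for every edge
$uv$. Writing $y_v=f(v,\alpha(v))$, this says exactly that $\alpha$ is a
solution. This proves (i).
\end{proof}

\begin{theorem}\label{npc}
For each fixed $g\ge4$, {\sc Partition System} is NP-complete for split
systems whose incompatibility graph is planar and $3$-colourable, has maximum
degree at most three, and has no cycle of length less than $g$. In particular,
it is NP-complete for split systems that are simultaneously $2$-compatible,
weakly compatible, and the union of the split systems of three weak $X$-trees.
\end{theorem}

\begin{proof}
The problem is in NP, since a member of $\setpa(\Sigma)$ has $|\Sigma|$ parts
in total. It is NP-complete to decide whether a planar graph is
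$3$-colourable~\cite{GJS}. Regard this as an instance of {\sc Binary CSP} with
$|\Delta|=3$ and the relation $\ne$ on every edge. Replace each vertex by a
path whose edges carry the relation $=$, and attach the original edges to
distinct vertices of this path in the order given by a planar embedding. Then
replace every edge by a path of length $2g$, keeping its relation on one edge
of the path and placing $=$ on the others.

This gives an equivalent instance on a planar bipartite graph of maximum
degree at most three with no cycle shorter than $g$. Applying
Proposition~\ref{reduction} with an odd $\ell\ge g$ proves the first
assertion. The second follows because $I(\Sigma)$ is triangle-free and
$3$-colourable.
\end{proof}

For the classification we use the following theorem of Grohe, Schwentick and
Segoufin~\cite{GSS}; see also Grohe~\cite{G07}, and \cite[Section~1]{Marx} for
this formulation.

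\begin{theorem}\label{grohe}
Assume that $\mathrm{FPT}\ne\mathrm{W}[1]$, and let $\Gc$ be a recursively
enumerable class of graphs of unbounded treewidth. Then {\sc Binary CSP},
restricted to instances with $G\in\Gc$, cannot be solved in polynomial time.
\end{theorem}

\begin{theorem}\label{dichotomy}
Assume that $\mathrm{FPT}\ne\mathrm{W}[1]$. Let $\Gc$ be a recursively
enumerable class of graphs that is closed under induced subgraphs and disjoint
unions. Then {\sc Partition System}, restricted to split systems with
$I(\Sigma)\in\Gc$, can be solved in polynomial time if and only if every graph
in $\Gc$ is bipartite or $\Gc$ has bounded treewidth.
\end{theorem}

\begin{proof}
Each of the two conditions is sufficient, by Theorems~\ref{main}
and~\ref{tw}. Suppose that neither holds. A shortest odd cycle in a
non-bipartite graph is induced. So $\Gc$ contains $C_\ell$ for some odd
$\ell$, and hence also $K_1$ and $K_2$. As $\Gc$ is closed under disjoint
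unions, Proposition~\ref{reduction} reduces {\sc Binary CSP} with $G\in\Gc$ to
{\sc Partition System} with $I(\Sigma)\in\Gc$. The result now follows from
Theorem~\ref{grohe}.
\end{proof}

For minor-closed classes we obtain a dichotomy with no complexity assumption.
Such a class either omits a planar graph, in which case it has bounded
treewidth~\cite{RS}, or it contains all planar graphs. The restricted problem
is in P in the first case, by Theorem~\ref{tw}, and is NP-complete in the
second, by Theorem~\ref{npc}.

\section{Discussion}
\label{discussion}

We have listed splits with repetitions, but the complexity of the decision
problem is unchanged if multiplicities are written in binary. To see this,
suppose that $\Sigma$ has $m$ distinct splits and that
$\Pi\in\setpa(\Sigma)$. View split systems as vectors of multiplicities modulo
$2$. Then $\Sigma$ is the sum of a linearly independent collection of the
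vectors $\Sigma_\pi$ with $\pi\in\Pi$. This collection has at most $m$
members. Each comes from a partition with at least three parts, which uses no
split twice. The unused copies of the splits can be paired off into partitions
with two parts. Hence any multiplicity greater than $m+1$ can be replaced by
whichever of $m$ and $m+1$ has the same parity, without changing whether
$\setpa(\Sigma)$ is empty.

The degree of the polynomial in Theorem~\ref{tw} depends on $k$, and this is
unavoidable unless $\mathrm{FPT}=\mathrm{W}[1]$. Indeed, finding a clique of
size $k\ge3$ is an instance of {\sc Binary CSP} on $K_k$.
Proposition~\ref{reduction}, with $\ell=3$, turns it into a split system whose
incompatibility graph has no component with more than $k$ vertices. Our bound
on the degree is exponential in $k$, and we do not know whether it can be made
linear.

Two further questions lie outside the scope of Theorem~\ref{dichotomy}. First,
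is the problem tractable for two trees together with a bounded number of
additional splits? The corresponding class of incompatibility graphs is not
closed under disjoint unions. Second, can $|\setpa(\Sigma)|$ be computed or
approximated efficiently for one or two trees? Lemma~\ref{cuts} describes all
members of $\setpa(\Sigma)$ in these cases, and it may be a useful starting
point.

\end{document}
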